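\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\VC}{\mathcal{VC}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Zmax}{\mathcal{Z}_{\max}}
\newcommand{\integers}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\title{Certifying JSJ decompositions of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Barrett's theorem that Bowditch's JSJ decomposition of
a one-ended hyperbolic group, and its analogues over virtually cyclic subgroups
with infinite centre, can be computed from a presentation. The algorithm
searches for the finished decomposition together with a finite certificate that
it is correct. The certificate for a rigid vertex group is read from a ball in
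the Cayley graph, and it exists by compactness. Relative hyperbolicity is not
used.
\end{abstract}

\section{Introduction}

A one-ended hyperbolic group may split over virtually cyclic subgroups in
infinitely many ways, but these splittings are all governed by one graph of
groups, its JSJ decomposition. Sela~\cite{sela} constructed such a decomposition
for torsion-free groups. Bowditch~\cite{bowditch} obtained a canonical one, with
torsion allowed, from the local cut points of the boundary. The general theory
is set out in~\cite{gl}.

These constructions are not effective as they stand. The first algorithm of this
kind is due to Gerasimov, who used the double-dagger condition of Bestvina and
Mess~\cite{bm} to detect splittings over finite subgroups; a proof is published
in~\cite{dgroves}. Dahmani and Guirardel~\cite{dg} computed a variant of the JSJ
decomposition by solving equations in the group, and Dahmani and
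Touikan~\cite{dt} treated torsion-free groups. The computability of Bowditch's
decomposition in general was established by Barrett~\cite{barrett}, whose main
theorem we prove again here. Write $\VC$ for the class of infinite virtually
cyclic subgroups, $\ZZ$ for those with infinite centre, and $\Zmax$ for the
maximal members of $\ZZ$.

\begin{thm}[Barrett]\label{thm:main}
From a finite presentation of a one-ended hyperbolic group $\Gamma$ one can
compute graphs of groups for each of the following.
\begin{enumerate}
\item Bowditch's canonical decomposition, which is a $\VC$-JSJ decomposition.
\item A $\ZZ$-JSJ decomposition.
\item A $\Zmax$-JSJ decomposition: a splitting over $\Zmax$ whose edge groups
  are elliptic in every splitting over $\VC$, and which dominates every other
  such splitting.
\end{enumerate}
\end{thm}

We also prove the third part with $\ZZ$ in place of $\VC$, which gives the
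decomposition obtained by folding a $\ZZ$-JSJ as in~\cite{dg,barrett}.

Barrett builds the decomposition one edge at a time. Each step has to decide
whether a vertex group splits relative to its incident edge groups, so his
argument takes place in cusped spaces. There he detects cut points, and uses
pumping arguments to bound the size of a witness to a cut pair and to a non-cut
pair. He then appeals to a relative splitting theorem, to the classification of
small orbifolds and to accessibility, and finally reassembles the hanging
Fuchsian vertices from the pieces of a maximal splitting.

We avoid all of these steps by guessing the whole decomposition and verifying
the guess. Splittings can be listed, and a hanging Fuchsian vertex is verified
by exhibiting its orbifold. The only real problem is to verify a rigid vertex,
and for this a one-sided test is enough.

\begin{prop}\label{prop:test}
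There is an algorithm that takes a presentation of a one-ended hyperbolic group
$\Gamma$ and a finite generating set of a subgroup $H$, and has the following
properties.
\begin{enumerate}
\item If it halts then $H$ is elliptic in every splitting of $\Gamma$ over $\VC$.
\item It halts if $H$ is non-elementary and no pair of points of
  $\partial\Gamma$ separates the limit set of $H$.
\end{enumerate}
\end{prop}

The algorithm checks that no bi-infinite geodesic in the Cayley graph of
$\Gamma$ separates a certain finite subset of $H$. The translates of this subset
overlap and cover $H$, so no geodesic separates $H$, and therefore no edge group
does. The check finishes because the space of geodesics is compact; no bound on
the size of a witness is ever needed.

The structural results that we quote are Bowditch's description of his tree, the
theorem of Bestvina and Mess together with the absence of cut points in
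$\partial\Gamma$, and two facts about curves on orbifolds. The proof
in~\cite{barrett} rests on these too, in some cases in relative form. Several
ideas are borrowed. Pushing paths outwards with the double-dagger condition is
due to Bestvina and Mess, and applying it to the complement of a neighbourhood
of a geodesic is Barrett's idea. Criteria for recognising the canonical tree,
similar to our Proposition~\ref{prop:recognise}, appear in~\cite{dt}
and~\cite[Section~14]{hs}. The passage from the first decomposition to the other
two follows Dahmani and Guirardel~\cite{dg}. What we add is
Proposition~\ref{prop:test} and its use in place of the relative theory.

In section~\ref{sec:trees} we recall how splittings appear in the boundary and
check that the rigid vertex groups of Bowditch's tree satisfy the hypothesis of
Proposition~\ref{prop:test}(2). Section~\ref{sec:test} proves that proposition,
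and section~\ref{sec:jsj} deduces Theorem~\ref{thm:main}.

The methods of~\cite{barrett} also decide whether certain relative boundaries
are circles. We do not need that result and do not reprove it.

\section{Trees and the boundary}\label{sec:trees}

\subsection{Conventions}

Throughout, $\Gamma$ is a one-ended hyperbolic group with Cayley graph $X$. We
write $|x|=d(1,x)$, and $B(m)$ for the set of vertices with $|x|\leq m$. From a
presentation one can solve the word problem and compute an integer
$\delta\geq1$ such that geodesic triangles in $X$ are
$\delta$-slim~\cite{papasoglu}. Each side of a geodesic quadrilateral then lies
within $2\delta$ of the union of the other three.

The boundary $\partial\Gamma$ is a locally connected continuum without cut
points~\cite{bm,treelike,levitt,swarup}. Hence each component of the complement
of a pair of points is open and accumulates at both points. A pair $P$
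\emph{separates} $Z\subset\partial\Gamma$ if some locally constant function on
$\partial\Gamma-P$ is non-constant on $Z-P$. It is a \emph{cut pair} if it
separates $\partial\Gamma$. Limit sets are denoted by $\Lambda$.

A \emph{line} is a bi-infinite geodesic in $X$. Given a line $\gamma$, the
\emph{height} of a point $x$ is $h(x)=d(x,\gamma)$, and $X_s(\gamma)$ is the
subgraph spanned by the vertices of height at least $s$. A geodesic with both
ends near a point $\xi\in\partial\Gamma$ stays near $\xi$, and a bounded
neighbourhood of $\gamma$ accumulates only at $\Lambda\gamma$. This gives the
following observation, for every $s$.
\begin{itemize}
\item[$(*)$] If $\xi\in\partial\Gamma-\Lambda\gamma$, then all vertices close
  enough to $\xi$ lie in a single component of $X_s(\gamma)$. This component is
  a locally constant function of $\xi$.
\end{itemize}

An element $g$ of infinite order lies in a unique maximal virtually cyclic
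subgroup $E(g)$, the stabiliser of the pair $\{g^{\pm\infty}\}$. A group in
$\VC$ belongs to $\ZZ$ if and only if it fixes both of its limit points;
otherwise it is of \emph{dihedral type}.

Trees are simplicial and $\Gamma$ acts on them without inversions. An
\emph{$\mathcal A$-tree} is one whose edge stabilisers lie in the class
$\mathcal A$. Since $\Gamma$ is one-ended, nothing is lost by excluding finite
edge stabilisers. A subgroup is \emph{elliptic} if it fixes a vertex. This
property passes to finite index overgroups, and a finitely generated subgroup
without it contains a hyperbolic element. A subgroup is
\emph{$\mathcal A$-universally elliptic} if it is elliptic in every
$\mathcal A$-tree, and a tree is so called if its edge stabilisers are. A tree
$T$ \emph{dominates} $S$ if the vertex stabilisers of $T$ are elliptic in $S$,
or equivalently if there is an equivariant map $T\to S$ taking vertices to
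vertices. For $\mathcal A=\VC$ or $\ZZ$, an \emph{$\mathcal A$-JSJ tree} is an
$\mathcal A$-universally elliptic $\mathcal A$-tree that dominates all others.

\subsection{The two sides of an edge}

\begin{lem}\label{lem:sides}
Let $e$ be an edge and $p$ a vertex of a $\VC$-tree, and let $\gamma$ be a line
with $\Lambda\gamma=\Lambda\Gamma_e$. Colour each $x\in\Gamma$ by the side of
$e$ that contains $xp$.
\begin{enumerate}
\item For large $R$ the colouring is constant on each component of
  $X_R(\gamma)$. It extends to a locally constant colouring of
  $\partial\Gamma-\Lambda\Gamma_e$, which is independent of $p$.
\item For any vertex $u$, the set $\Lambda\Gamma_u-\Lambda\Gamma_e$ has the
  colour of the side containing $u$.
\item If $g$ is hyperbolic and its axis contains $e$, then the heights of $g^n$
  and $g^{-n}$ tend to infinity, and their colours differ for large $n$. In
  particular $\Lambda\Gamma_e$ separates $\{g^{\pm\infty}\}$.
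\end{enumerate}
\end{lem}

\begin{proof}
Fix a vertex $p'$. If $e$ separates $xp$ from $xp'$ then $x^{-1}e$ is one of the
finitely many edges of $[p,p']$. So $x$ lies in one of finitely many cosets
$\Gamma_ex_i$, and has bounded height. Taking $p'=sp$ for each generator $s$
gives $R$, and $(*)$ gives the extension. Taking $p'$ arbitrary shows that the
extension is independent of $p$. For (2), take $p=u$. For (3), note that a bound
on $h(x)$ bounds the distance from $xp$ to $e$, whereas $g^np$ and $g^{-n}p$ go
to infinity on opposite sides of $e$.
\end{proof}

\subsection{Orbifolds}

Let $Q$ be a compact hyperbolic $2$-orbifold with geodesic boundary, possibly
empty. Mirrors are allowed and are not counted as boundary. A closed geodesic is
\emph{simple} if its lifts to the universal cover are pairwise disjoint or
equal, and \emph{essential} if it does not lie in $\partial Q$. A family of
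disjoint essential simple closed geodesics has a dual $\pi_1Q$-tree, in which
the boundary subgroups are elliptic. An edge stabiliser of this tree consists of
the elements preserving a lift and each of its two sides. It is therefore of
dihedral type if the lift is perpendicular to the axis of a reflection in
$\pi_1Q$, and infinite cyclic otherwise. We quote two facts
from~\cite[Section~5.1]{gl}; the first is Proposition~5.4 there.
\begin{itemize}
\item[(O1)] Suppose that $\pi_1Q$ acts minimally and non-trivially on a tree,
  with finite or virtually cyclic edge stabilisers and with the boundary
  subgroups elliptic. Then, up to subdivision, the tree is dual to such a
  family of geodesics.
\item[(O2)] Every essential simple closed geodesic is crossed by another.
\end{itemize}

\begin{defn}
A vertex $v$ of a $\VC$-tree is \emph{hanging Fuchsian}, with orbifold $Q$, if
there is an epimorphism $\Gamma_v\to\pi_1Q$ with finite kernel such that the
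stabilisers of the edges at $v$ are exactly the preimages of the boundary
subgroups.
\end{defn}

The finite kernel acts trivially on any minimal $\Gamma_v$-tree, so (O1) applies
to actions of $\Gamma_v$.

\begin{lem}\label{lem:orbifold}
Let $v$ be a hanging Fuchsian vertex of a $\VC$-tree $T$. Let $S$ be a
$\VC$-tree in which the stabilisers of the edges at $v$ are elliptic. Then
$\Gamma_v$ is elliptic in $S$ if $S$ is $\VC$-universally elliptic, and also if
$S$ is $\ZZ$-universally elliptic and $Q$ has no mirrors.
\end{lem}

\begin{proof}
Suppose that $\Gamma_v$ is not elliptic. By (O1) there is an essential simple
closed geodesic $\alpha$, and an element $g\in\Gamma_v$ translating along a lift
of $\alpha$, such that $g$ fixes an edge of $S$. By (O2) some essential simple
closed geodesic $\beta$ crosses $\alpha$. Refine $T$ at $v$ by the splitting
dual to $\beta$ and collapse the old edges. The result is a $\VC$-tree, and a
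$\ZZ$-tree if $Q$ has no mirrors, in which $g$ is hyperbolic.
\end{proof}

\subsection{The Bowditch JSJ}

Here is what we use from Bowditch's construction; see Section~5
of~\cite{bowditch}, in particular Theorem~5.28, and the summary
in~\cite[Section~2.3]{danithomas}. If $\partial\Gamma$ is a circle then $\Gamma$
acts geometrically on the hyperbolic plane~\cite{tukia,gabai,cj}, and $\Sigma$
is a single hanging Fuchsian vertex.

\begin{thm}[Bowditch]\label{thm:bowditch}
The canonical tree $\Sigma$ of $\Gamma$ is a $\VC$-tree with finite quotient and
finitely presented vertex stabilisers. Its vertices are of three types, called
\emph{cyclic}, \emph{hanging Fuchsian} and \emph{rigid}, and the following hold.
\begin{itemize}
\item[(B1)] Each edge has exactly one cyclic end. The stabilisers of the cyclic
  vertices are pairwise distinct maximal virtually cyclic subgroups, and the
  other vertex stabilisers are non-elementary.
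\item[(B2)] A cyclic vertex has valence at least two, and if its valence is two
  then it has a rigid neighbour.
\item[(B3)] The valence of a cyclic vertex $w$ is finite. It equals the number
  of components of $\partial\Gamma-\Lambda\Gamma_w$, and also the number of ends
  of $\partial\Gamma-\{y\}$ for each $y\in\Lambda\Gamma_w$.
\item[(B4)] Every local cut point, and so every point of a cut pair, lies in
  $\Lambda\Gamma_u$ for some cyclic or hanging Fuchsian vertex $u$.
\end{itemize}
\end{thm}

The next consequence will be familiar to experts. We include a proof, modelled
on Bowditch's analysis of points of valence two, because we need it for
arbitrary cut pairs and not only those used to build $\Sigma$.

\begin{lem}\label{lem:rigid}
If $v$ is a rigid vertex of $\Sigma$ then no pair separates $\Lambda\Gamma_v$.
\end{lem}

\begin{proof}
Let $w$ be a neighbour of $v$. By Lemma~\ref{lem:sides}, the far sides of the
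edges at $w$ give disjoint non-empty clopen subsets of
$\partial\Gamma-\Lambda\Gamma_w$. By (B3) these are its components, and each has
exactly one end at each point of $\Lambda\Gamma_w$. Let $U_w$ be the component
on the side of $v$, and let $O_w=\partial\Gamma-U_w$. The sets $O_w$ are
pairwise disjoint continua, and $O_w\cap\Lambda\Gamma_v=\Lambda\Gamma_w$ is the
frontier of $O_w$. By (B4), each point of a cut pair lies in some $O_w$.

Write $w\sim w'$ if $w=w'$, or if there is a locally constant but non-constant
function $f\colon\partial\Gamma-(O_w\cup O_{w'})\to\integers/2$. Such an $f$ is
constant near each point of $\Lambda\Gamma_w$. Its values near these two points
differ, since otherwise it would extend over $O_w$ to the connected set
$U_{w'}$. The same holds at $w'$. This has two consequences. First, if $f$ and
$f'$ witness $w\sim w'$ and $w'\sim w''$ for distinct $w,w',w''$, then $f+f'$
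extends over $O_{w'}$ and witnesses $w\sim w''$. So $\sim$ is a
$\Gamma_v$-invariant equivalence relation. Second, the frontier of each fibre of
$f$ consists of one point of $\Lambda\Gamma_w$ and one of $\Lambda\Gamma_{w'}$.
So each point of $\Lambda\Gamma_{w'}$ forms a cut pair with a point of
$\Lambda\Gamma_w$.

Suppose that a pair separates $\Lambda\Gamma_v$, and let its points lie in $O_w$
and $O_{w'}$. Since $\Lambda\Gamma_v$ has no isolated points,
$\partial\Gamma-(O_w\cup O_{w'})$ is disconnected. Thus $w\neq w'$ and
$w\sim w'$. Let $Z$ be the union of the pairs $\Lambda\Gamma_u$ with $u\sim w$.
If $u\neq u'$ lie in this class and $g\in\Gamma_v\cap\Gamma_u$ has infinite
order, then $g^nu'\sim u$, and the pairs $g^n\Lambda\Gamma_{u'}$ accumulate at
both points of $\Lambda\Gamma_u$. So $Z$ has no isolated points, and its closure
is an uncountable subset of $\Lambda\Gamma_v$. Choose $\xi$ in this closure and
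outside every $O_u$. Then $\xi$ belongs to no cut pair, but for some
$y\in\Lambda\Gamma_w$ it is a limit of points $\xi'$ such that $\{y,\xi'\}$ is a
cut pair.

This is impossible. The space $\partial\Gamma-\{y,\xi\}$ is connected and
locally connected, so it contains a continuum $C$ that covers the complement of
small disjoint neighbourhoods of $y$ and $\xi$. For $\xi'$ close to $\xi$ the
pair $\{y,\xi'\}$ misses $C$. Every component of its complement accumulates at
$y$ and at $\xi'$, and therefore meets $C$. So there is only one component.
\end{proof}

\section{Detecting universal ellipticity}\label{sec:test}

In this section we prove Proposition~\ref{prop:test}.

\subsection{The double-dagger condition}

The constant $R$ of Lemma~\ref{lem:sides} depends on the splitting. We first
show that it can be replaced by one computable constant $r$.

\begin{lem}\label{lem:escape}
Let $\gamma$ be a line, and let $z$ be a point of a geodesic $[x,y]$ with
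$h(z)>2\delta$. Then $h(u)\geq h(z)+d(z,u)-4\delta$ for $u=x$ or for $u=y$.
\end{lem}

\begin{proof}
Let $p$ and $q$ be closest points of $\gamma$ to $x$ and $y$. The point $z$ is
not within $2\delta$ of $\gamma$, so it is within $2\delta$ of a point $z'$ of
$[x,p]$ or $[y,q]$, say the former. Then
$h(x)=d(x,z')+h(z')\geq d(x,z)+h(z)-4\delta$.
\end{proof}

The following is~\cite[Proposition~3.3]{bm} combined with the absence of cut
points. A full account is given in~\cite[Section~3]{hr}.

\begin{thm}[Bestvina--Mess]\label{thm:ddag}
There is a constant $c$ such that for every $M$ there is $L$ with the following
property. Any two vertices with $|x|=|y|$ and $d(x,y)\leq M$ are joined by a
path of length at most $L$ whose vertices $z$ all satisfy $|z|\geq|x|-c$.
\end{thm}

\begin{lem}\label{lem:raise}
One can compute integers $r>2\delta$ and $b$ such that the following holds for
every line $\gamma$ and every integer $R\geq r$. If two vertices of height at
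least $R+b$ lie in one component of $X_r(\gamma)$, then they lie in one
component of $X_R(\gamma)$.
\end{lem}

\begin{proof}
Search for positive integers $c$ and $L$ that satisfy the following finite
condition, in which $M=2c+16\delta+3$ and $\rho=L+3\delta$.
\begin{itemize}
\item[$(\ddag)$] If $|x|=\rho\leq|y|$ and $d(x,y)\leq M$, then $x$ and $y$ are
  joined by a path of length at most $L$ whose vertices $z$ all satisfy
  $|z|\geq\rho-c$.
\end{itemize}
The search succeeds: move $y$ radially to the sphere of radius $\rho$, and apply
Theorem~\ref{thm:ddag} with $2M$ in place of $M$. Put $r=\rho+3\delta$ and
$b=c+4\delta$.

We claim that vertices $x,y$ with $d(x,y)\leq M$ and $r\leq h(x)\leq h(y)$ are
joined in $X_{h(x)-b}(\gamma)$. Let $o$ be the vertex at distance $\rho$ from
$x$ on a shortest path from $x$ to $\gamma$. Then $h(o)=h(x)-\rho\geq3\delta$
and $d(o,y)\geq h(y)-h(o)\geq\rho$. So $(\ddag)$, translated to $o$, gives a
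path from $x$ to $y$ whose vertices $z$ satisfy $d(x,z)\leq L$ and
$d(o,z)\geq\rho-c$. The point $o$ is at distance at least $3\delta$ from both
$\gamma$ and $[x,z]$. It is therefore within $2\delta$ of a shortest path from
$z$ to $\gamma$, which gives
\[
  h(z)\geq d(z,o)+h(o)-4\delta\geq h(x)-b.
\]
This proves the claim.

Now take a path in $X_s(\gamma)$, where $r\leq s<R$, whose ends have height at
least $R+b$. Every vertex of $X$ lies on some line. So by
Lemma~\ref{lem:escape}, each vertex of the path is within $b+4\delta+1$ of a
vertex of height at least $s+1+b$. Replace each interior vertex of the path by
such a vertex. Consecutive vertices are now at distance at most
$2(b+4\delta+1)+1=M$, so by the claim they are joined in $X_{s+1}(\gamma)$. The
lemma follows by induction on $s$.
\end{proof}

\subsection{Certificates}

Let $H$ be generated by a finite symmetric set $A$ containing $1$, and let $A^n$
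be the set of products of $n$ elements of $A$.

\begin{defn}\label{defn:certificate}
A \emph{certificate} for $A$ is a pair of integers $K\geq r$ and $n\geq1$ such
that, for every line $\gamma$,
\begin{itemize}
\item[(a)] some element of $A^n$ has height at least $K$, and
\item[(b)] the elements of $A^{n+1}$ of height at least $K$ all lie in one
  component of $X_r(\gamma)$.
\end{itemize}
\end{defn}

The algorithm of Proposition~\ref{prop:test} searches for a certificate. The
next three lemmas show that it has the required properties.

\begin{lem}
There is an algorithm that, given $A$, $K\geq r$ and $n$, halts if and only if
$(K,n)$ is a certificate.
\end{lem}

\begin{proof}
Let $m$ be so large that $A^{n+1}\subset B(m-K)$. Consider the finitely many
sets $Y\subset B(m)$ that are either empty or the intersection of $B(m)$ with a
geodesic segment whose ends satisfy $|x|=m$. For each of them check (a) and (b),
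measuring height from $Y$ and allowing only paths in $B(m-K)$. Halt if every
check succeeds, and otherwise increase $m$.

For any line $\gamma$, the set $\gamma\cap B(m)$ is one of the sets $Y$, and it
determines $\min\{h,K\}$ on $B(m-K)$. So if the algorithm halts then $(K,n)$ is
a certificate. Conversely, suppose that $(K,n)$ is a certificate but that for
each $m$ some $Y_m$ fails the check. After passing to a subsequence, the $Y_m$
eventually agree on each ball with a fixed line or with the empty set.
Conditions (a) and (b) hold for this limit, and finitely many vertices and paths
witness them. The same witnesses serve for $Y_m$ when $m$ is large, which is a
contradiction.
\end{proof}

\begin{lem}
If $A$ has a certificate then $H$ is $\VC$-universally elliptic.
\end{lem}

\begin{proof}
Let $\gamma$ be any line and let $u\in H$. Apply the certificate to
$u^{-1}\gamma$. We find that $uA^n$ has an element of height at least $K$, and
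that all elements of $uA^{n+1}$ of height at least $K$ lie in one component
$W(u)$ of $X_r(\gamma)$. For $a\in A$ the set $uaA^n$ is contained in both
$uA^{n+1}$ and $uaA^{n+1}$, so $W(ua)=W(u)$. Hence all elements of $H$ of height
at least $K$ lie in one component of $X_r(\gamma)$.

Suppose that $g\in H$ is hyperbolic in a $\VC$-tree. Choose an edge on its axis,
and take $\gamma$ and $R\geq r$ as in Lemma~\ref{lem:sides}. For large $k$ the
elements $g^k$ and $g^{-k}$ have different colours and have height at least
$\max\{K,R+b\}$. They lie in one component of $X_r(\gamma)$, and so by
Lemma~\ref{lem:raise} in one component of $X_R(\gamma)$. But the colouring is
constant on that component.
\end{proof}

\begin{lem}
If $H$ is non-elementary and no pair separates $\Lambda H$, then $A$ has a
certificate.
\end{lem}

\begin{proof}
Choose $g\in H$ of infinite order and a $g$-invariant quasi-geodesic edge path
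$\ell$ through the powers of $g$. By the Morse lemma there is an integer
$\kappa$ such that any geodesic joining two points of $\ell$ passes within
$\kappa$ of all the points of $\ell$ between them. Put $K=r+2\kappa+4\delta$.

Let $\gamma$ be a line and let $x\in H$ have height at least $K$. Take two
vertices of $x\ell$ on opposite sides of $x$. A geodesic between them passes
within $\kappa$ of $x$, so by Lemma~\ref{lem:escape} at least one of them, $u$,
satisfies
\[
  h(u)\geq h(x)+d(x,u)-2\kappa-4\delta\geq r+d(x,u).
\]
This inequality therefore holds along the whole of one half of $x\ell$. That
half is a path in $X_r(\gamma)$ from $x$ to a point of
$\Lambda H-\Lambda\gamma$. Since $\Lambda\gamma$ does not separate $\Lambda H$,
the component of $X_r(\gamma)$ given by $(*)$ is the same for all points of
$\Lambda H-\Lambda\gamma$. This proves (b), for every $n$.

A set of vertices of diameter $D$ that lies within $K$ of a line has at most
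$(D+2K+1)\cdot\#B(K)$ elements. The diameter of $A^n$ grows at most linearly in
$n$, while its size grows exponentially because $H$ contains a non-abelian free
group. So (a) holds for large $n$.
\end{proof}

\section{JSJ decompositions}\label{sec:jsj}

\subsection{Listing splittings}

We begin with some routine algorithms; compare~\cite[Section~2]{dg}. A property
is \emph{verifiable} if some algorithm halts exactly on the inputs that have it.
For example, membership of a finitely generated subgroup is verifiable, and so
is equality of two such subgroups.

\begin{lem}\label{lem:vc}
It is verifiable that an element of $\Gamma$ has infinite order. Given such
elements $g$ and $g'$, one can decide membership of $E(g)$, compute generators
for $E(g)$, and decide whether $E(g)$ and $E(g')$ are conjugate.
\end{lem}

\begin{proof}
Search for a non-empty word $w$, representing a conjugate of a positive power of
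$g$, such that $\cdots www\cdots$ labels an $(8\delta+1)$-local geodesic. If $g$
has infinite order then a shortest word in the conjugacy class of a high power
will do. Conversely, by~\cite[III.H.1.13]{bh}, such a word shows that
$k\mapsto g^k$ is a quasi-geodesic, and gives its constants.

Call $x$ \emph{good} if $xE(g)x^{-1}=E(g')$. By the Morse lemma we can compute
$\kappa$ such that $x$ is good if and only if $x\langle g\rangle$ lies within
$\kappa$ of $\langle g'\rangle$. Distances to $\langle g'\rangle$ are
computable, so it is verifiable that $x$ is not good. It is also verifiable that
$x$ is good, since this is equivalent to a relation $xg^kx^{-1}=(g')^l$ with
$k,l\neq0$. Finally, the good elements are the products of powers of $g'$ with
good elements of $B(\kappa)$. This decides conjugacy, and the case $g'=g$ gives
the other two assertions.
\end{proof}

Every infinite virtually cyclic group has a \emph{standard form}
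$F\rtimes\langle t\rangle$ or $F_1*_FF_2$, where $F$ is finite and has index two
in each $F_i$. In the second case, which is that of dihedral type, put
$t=t_1t_2$ with $t_i\in F_i-F$. A homomorphism from such a group to $\Gamma$ is
injective if and only if it is injective on $F$ and the image of $t$ has
infinite order. This is verifiable. So a search finds a standard form for any
subgroup in $\VC$ given by generators, and coset enumeration then computes the
index of any infinite subgroup of it.

We can now list all splittings of $\Gamma$ as a finite graph of groups with
finitely presented vertex groups and with edge groups in $\VC$. Run through all
finite graphs labelled by finite presentations at the vertices and standard
forms at the edges, together with all choices of words for the edge maps and for
a pair of maps between the fundamental group and $\Gamma$. Keep those for which
it is verified that the edge maps are homomorphisms, that the last two maps are
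mutually inverse homomorphisms, and that the edge groups inject into $\Gamma$.

\subsection{Two-ended edge groups}

\begin{thm}\label{thm:vc}
The tree $\Sigma$ is a $\VC$-JSJ tree, and its graph of groups can be computed
from a presentation of $\Gamma$.
\end{thm}

The algorithm is a search for a tree that meets the following criterion. The
uniqueness argument is that of the tree of cylinders~\cite{cylinders}.

\begin{prop}\label{prop:recognise}
Let $T$ be a $\VC$-tree with an invariant set of vertices, called cyclic, that
satisfies (B1) and the following conditions.
\begin{itemize}
\item[(C1)] Every non-cyclic vertex is hanging Fuchsian or has $\VC$-universally
  elliptic stabiliser.
\item[(C2)] Every cyclic vertex has valence at least two, and if its valence is
  two then it has a neighbour with $\VC$-universally elliptic stabiliser.
\end{itemize}
Then $T$ is a $\VC$-JSJ tree. Any two such trees are equivariantly isomorphic.
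\end{prop}

\begin{proof}
We first show that $\Gamma_w$ is $\VC$-universally elliptic for every cyclic
vertex $w$. If $w$ has valence two, this follows from (C2). Otherwise
Lemma~\ref{lem:sides} shows that $\partial\Gamma-\Lambda\Gamma_w$ has at least
three components. Any pair disjoint from $\Lambda\Gamma_w$ misses one of them,
and the closure of that component is a connected set containing
$\Lambda\Gamma_w$. So no pair separates $\Lambda\Gamma_w$, and by
Lemma~\ref{lem:sides}(3) no element of $\Gamma_w$ is hyperbolic in a $\VC$-tree.

Every edge has a cyclic end, so $T$ is $\VC$-universally elliptic. By (C1) and
Lemma~\ref{lem:orbifold}, it dominates every $\VC$-universally elliptic
$\VC$-tree. Hence it is a $\VC$-JSJ tree.

Any two JSJ trees have the same elliptic subgroups, so it remains to recover $T$
from these. A non-elementary subgroup fixes at most one vertex, so the
non-cyclic vertices correspond to the maximal non-elementary elliptic subgroups.
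Suppose that a maximal virtually cyclic subgroup $E$ has infinite intersection
with the stabilisers of distinct non-cyclic vertices $v$ and $v'$. Then a finite
index subgroup of $E$ fixes $[v,v']$, so every cyclic vertex of $[v,v']$ has
stabiliser $E$. By (B1) there is just one such vertex, and it is adjacent to $v$
and $v'$. Thus the cyclic vertices correspond to the maximal virtually cyclic
subgroups that have infinite intersection with at least two of the non-cyclic
vertex stabilisers, and adjacency corresponds to infinite intersection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
List the splittings of $\Gamma$, each with every possible choice of cyclic
vertices meeting each edge exactly once. Try to verify the hypotheses of
Proposition~\ref{prop:recognise} for all of them in parallel, as follows.
\begin{itemize}
\item For (B1), verify that each cyclic vertex group is of the form $E(g)$, that
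  no two of these are conjugate, and that each other vertex group contains an
  element $g$ of infinite order and an element outside $E(g)$. This uses
  Lemma~\ref{lem:vc}. As $E(g)$ is its own normaliser, distinct cyclic vertices
  of the tree then have distinct stabilisers.
\item The valence of a cyclic vertex in the tree is the sum of the indices of
  the incident edge groups, which we can compute.
\item To verify that $v$ is hanging Fuchsian, search for a finite normal
  subgroup $F$ of $\Gamma_v$, an orbifold $Q$, an isomorphism
  $\Gamma_v/F\to\pi_1Q$, and conjugations matching the incident edge groups with
  the preimages of the boundary subgroups.
\item To verify that a vertex group is $\VC$-universally elliptic, run the
  algorithm of Proposition~\ref{prop:test}.
\end{itemize}
Output the first splitting for which the verification finishes.

By Lemma~\ref{lem:rigid}, the algorithm of Proposition~\ref{prop:test} halts on
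every rigid vertex group of $\Sigma$. So by Theorem~\ref{thm:bowditch} the
verification finishes for $\Sigma$, and the search terminates. By
Proposition~\ref{prop:recognise} the output is a $\VC$-JSJ tree and is
isomorphic to $\Sigma$.
\end{proof}

Note that the algorithm also supplies an explicit orbifold for each non-cyclic
vertex whose group it has not shown to be $\VC$-universally elliptic.

\subsection{\texorpdfstring{$\mathcal Z$}{Z} edge groups}

\begin{thm}\label{thm:z}
A $\ZZ$-JSJ decomposition of $\Gamma$ can be computed from a presentation.
\end{thm}

We use the mirrors splitting of~\cite{dg}, and the following observation.

\begin{lem}\label{lem:collapse}
If a $\VC$-tree $T$ dominates a $\ZZ$-tree $S$, then so does the $\ZZ$-tree
obtained from $T$ by collapsing every edge with stabiliser of dihedral type.
\end{lem}

\begin{proof}
A group of dihedral type fixes no edge of $S$, so an equivariant map $T\to S$
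identifies the two ends of each collapsed edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:z}]
Let $v$ be a vertex of $\Sigma$ for which an orbifold $Q$ has been supplied. Let
$N$ be a thin collar of those boundary circles of the underlying surface that
contain a mirror. Let $Q^\circ$ be the closure of $Q-N$, an orbifold without
mirrors. If $Q^\circ$ is a disc with at most one cone point, leave $v$ alone.
Otherwise each circle of $Q^\circ\cap N$ has infinite order in the fundamental
groups on both sides, and cutting along these circles splits $\Gamma_v$ as a
star, with $Q^\circ$ at the centre and the components of $N$ at the leaves.
Refine $\Sigma$ by these stars to obtain a $\VC$-tree $T$. Its graph of groups
can be written down from the orbifolds.

Let $S$ be a $\ZZ$-tree. We claim that the leaf groups are elliptic in $S$, as
are the groups $\Gamma_v$ that were left alone. The edge groups of $\Sigma$ are
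elliptic in $S$. So if $\Gamma_v$ is not elliptic then, by (O1), its minimal
subtree is dual to a non-empty family of geodesics in $Q$. No lift of one of
these is perpendicular to the axis of a reflection, since $S$ is a $\ZZ$-tree.
A lift of a simple geodesic that meets such an axis is perpendicular or equal to
it. Hence each geodesic in the family either misses the mirrors or is a whole
circular mirror. We may take $N$ to miss those of the first kind, and it follows
that the leaf groups are elliptic. Moreover each geodesic in the family lies in
$Q^\circ$ or is parallel to a circle of $Q^\circ\cap N$, so $\pi_1Q^\circ$ is
infinite and $v$ was not left alone. This proves the claim.

Each new edge group lies in a leaf group, so $T$ is $\ZZ$-universally elliptic.
Now let $S$ be a $\ZZ$-universally elliptic $\ZZ$-tree. The centre of a star
either has virtually cyclic stabiliser, containing an edge group with finite
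index, or is hanging Fuchsian with orbifold $Q^\circ$. In both cases its
stabiliser is elliptic in $S$, in the second by Lemma~\ref{lem:orbifold}. All
other vertex stabilisers of $T$ are $\ZZ$-universally elliptic, so $T$ dominates
$S$. By Lemma~\ref{lem:collapse}, collapsing the edges of $T$ of dihedral type
gives a $\ZZ$-JSJ tree.
\end{proof}

\subsection{\texorpdfstring{$\mathcal Z_{\max}$}{Zmax} edge groups}

The last part of Theorem~\ref{thm:main} is the case $\mathcal B=\VC$ of the next
result. The proof uses the folds of~\cite{dg}.

\begin{thm}
Let $\mathcal B$ be $\VC$ or $\ZZ$. From a presentation of $\Gamma$ one can
compute the graph of groups of a $\mathcal B$-universally elliptic $\Zmax$-tree
that dominates every other such tree.
\end{thm}

\begin{proof}
Start with a $\mathcal B$-universally elliptic $\ZZ$-tree $T$ that dominates
every $\mathcal B$-universally elliptic $\Zmax$-tree. If $\mathcal B=\ZZ$, use
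Theorem~\ref{thm:z}. If $\mathcal B=\VC$, collapse the edges of $\Sigma$ of
dihedral type and use Lemma~\ref{lem:collapse}.

For $C\in\ZZ$ let $\widehat C$ be the unique group in $\Zmax$ containing $C$. It
is the subgroup $\langle F,t\rangle$ in the standard form of $E(g)$, for any
$g\in C$ of infinite order, so we can compute it. In a $\Zmax$-tree, any vertex
fixed by $C$ is fixed by $\widehat C$. Indeed $\widehat C$ fixes some vertex,
and every edge between these two vertices is fixed by $C$ and so has stabiliser
$\widehat C$.

Suppose that $\Gamma_e\neq\widehat\Gamma_e$ for some edge $e$ of $T$. Replacing
$e$ by the last edge on the way from $e$ to the fixed subtree of
$\widehat\Gamma_e$, we may assume that $e=[u,v]$ with
$\Gamma_e\neq\widehat\Gamma_e\leq\Gamma_v$. These conditions are verifiable, so
we can find such an edge in the graph of groups. Replace $\Gamma_e$ by
$\widehat\Gamma_e$ and $\Gamma_u$ by $\Gamma_u*_{\Gamma_e}\widehat\Gamma_e$.
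This does not change the fundamental group. The new tree is
$\mathcal B$-universally elliptic, because its edge groups contain the old ones
with finite index. By the previous paragraph, it dominates every $\Zmax$-tree
that $T$ dominates.

Each such step lowers the sum of the indices $[\widehat\Gamma_e:\Gamma_e]$ over
the edges of the graph of groups, so after finitely many steps we have the
required $\Zmax$-tree. To make it minimal, repeatedly delete any terminal vertex
whose group equals that of its edge.
\end{proof}

\end{document}
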